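\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\osc}{osc}

\title[Parabolic equations in the plane]{An elementary proof of the second
derivative H\"older estimate for parabolic equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K55, 35B65}

\begin{document}

\begin{abstract}
Andrews' H\"older estimate for the second derivatives of solutions of fully
nonlinear parabolic equations in two space variables is derived from one
integration by parts and one explicit barrier. Neither the Krylov--Safonov
theorem nor any other regularity theorem is used.
\end{abstract}
\maketitle

\section{Introduction}

In the plane, uniform ellipticity alone gives more regularity than it does in
general. The source of this is a linear estimate of Morrey \cite{M} and
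Nirenberg \cite{N}. Here and below $a$ denotes a symmetric matrix with
$\lambda I\le a\le\Lambda I$, where $0<\lambda\le\Lambda$. It may vary
arbitrarily from point to point, and $a:N$ is the trace of $aN$.

\begin{theorem}
If $w$ is a $C^2$ function on the disc $B_2\subset\R^2$ with $|w|\le1$ and
$|a:D^2w|\le1$, then $|w|_{C^{1,\alpha}(B_1)}\le C$, where $\alpha>0$ and $C$
depend only on $\lambda$ and $\Lambda$.
\end{theorem}

Applied to the derivatives of a solution of $F(D^2u)=0$, this gives a H\"older
estimate for $D^2u$ with no concavity assumption on $F$. Examples of Silvestre
\cite{Si} show that Theorem 1 has no parabolic counterpart. What does hold, in
every dimension $n$, is the theorem of Krylov and Safonov \cite{KS}:

\begin{theorem}
If $w$ is a classical solution of $|w_t-a:D^2w|\le|Dw|+1$ on $B_2\times[-4,0]$
with $|w|\le1$, then $w$ is H\"older continuous on $B_1\times[-1,0]$, with
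exponent and constant depending only on $n$, $\lambda$ and $\Lambda$.
\end{theorem}

Andrews \cite[Theorem 5]{A} showed that the nonlinear conclusion nevertheless
carries over to parabolic equations. He assumes that $u$ is $C^3$. We need only
$u\in C^{2,1}$, meaning that $u$, $Du$, $D^2u$ and $u_t$ are continuous.

\begin{theorem}\label{main}
Let $u\in C^{2,1}(\Omega\times(0,T])$, with $\Omega$ a domain in $\R^2$, solve
\[
u_t=F(D^2u,Du,u,x,t).
\]
Suppose that $F$ is Lipschitz, and that its derivative in the first argument
satisfies $\lambda I\le[\dot F^{ij}]\le\Lambda I$. Let
$\Omega'\subset\subset\Omega$ and $0<\tau<T$. Then for $x,y\in\Omega'$ and
$s,t\in[\tau,T]$,
\begin{gather*}
|D^2u(x,t)-D^2u(y,s)|+|u_t(x,t)-u_t(y,s)|
 \le C\bigl(|x-y|^\alpha+|t-s|^{\alpha/2}\bigr),\\
|Du(x,t)-Du(x,s)|\le C|t-s|^{(1+\alpha)/2}.
\end{gather*}
The exponent $\alpha\in(0,1)$ depends only on $\lambda$ and $\Lambda$. The
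constant $C$ depends also on $\tau$, $d(\Omega',\partial\Omega)$, the Lipschitz
constant of $F$, and $\sup(|D^2u|+|Du|+|u_t|)$.
\end{theorem}

Andrews first estimates $u_t$ by Theorem 2, and then treats each time slice as
an elliptic problem, using Theorem 1 and a characterisation of $C^{1,\alpha}$
by second differences. A barrier argument and an interpolation supply the
regularity in time. Silvestre \cite{Si} and Goffi \cite{G} treat viscosity
solutions of $u_t=F(D^2u)$ on the same plan. They handle the slices by
Nirenberg's theorem and Caffarelli's perturbation theory \cite{C}. All three
proofs depend on Theorem 2, and so on the measure estimates behind it.

The purpose of this paper is to prove Theorem \ref{main} without quoting any of
these results. Beyond calculus, we use only the Poincar\'e inequality and the
embedding $W^{2,2}\subset C^{1/2}$ on a disc. There are two simplifications.

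The main one is that Theorem 2 is not needed. The difference quotient of $u$
with time step $h^2$ satisfies an elliptic inequality as well as a parabolic
one. The first makes it continuous at scale $h$, and the second then forces it
to be almost constant just before any point where a paraboloid touches it. At
such a point the step can be doubled with a summable error. This transfers
pointwise bounds from a quotient of fixed step to $u_t$ itself.

The other is that $D^2u$ can be estimated in space and time at once, by
applying the same integration by parts to the difference of two space-time
translates of $u$. A reader who is content to quote Theorem 2 can omit
Section 2.3 and Steps 1--3 of Section 3.1.

Several ingredients are borrowed. The order of the argument, and the use of an
intermediate radius in Section 3.2, come from \cite{A}. The determinant
argument of Section 2.2 goes back to Bernstein \cite{B}, and \v Sver\'ak
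\cite{Sv} used such an argument on differences of translates. The energy decay
in Section 3.2 is the mechanism behind Theorem 1. We obtain it by Widman's hole
filling \cite{W}, and sum it in the manner of Campanato \cite{Ca}. The barrier
is the standard one from the elementary part of the Krylov--Safonov theory. A
two-point form of the equation like \eqref{two} appears in \cite{Si}. Doubling
the step of a difference quotient is a classical device, used in the time
variable, together with Theorem 2, by Chang-Lara and Kriventsov \cite{CK}. We
do not know of an earlier use of it at contact points in place of Theorem 2.

\section{Some preliminary results}

\subsection{Notation}

For $X=(x,t)$ and $Y=(y,s)$ put $d(X,Y)=\max\{|x-y|,|t-s|^{1/2}\}$. Discs
$B_r(y)\subset\R^2$ are closed. The backward cylinders and paraboloids are
\[
Q_r(Y)=B_r(y)\times[s-r^2,s],\qquad
P_r(Y)=\{(x,t):2|x-y|^2\le s-t\le r^2\}.
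\]
The centre is omitted when it is the origin. Matrices carry the Euclidean norm.
From now on, constants depend only on $\lambda$ and $\Lambda$ unless we say
otherwise. Taylor's formula gives the interpolation inequality
\begin{equation}\label{interp}
|Dw(x)|\le h^{-1}\osc_{B_h(x)}w+h\max_{B_h(x)}|D^2w|.
\end{equation}

\subsection{An integral estimate}

\begin{lemma}\label{energy}
If $w\in C^2(B_{2r})$ and $|a:D^2w|\le\varepsilon$, then for every affine
function $\ell$,
\[
\int_{B_r}|D^2w|^2\le Cr^{-4}\int_{B_{2r}\setminus B_r}(w-\ell)^2
+Cr^2\varepsilon^2 .
\]
\end{lemma}

\begin{proof}
We may take $\ell=0$ and $r=1$. At a given point let $n_1,n_2$ be the
eigenvalues of $D^2w$, and let $a_1,a_2\in[\lambda,\Lambda]$ be the diagonal
entries of $a$ in a corresponding orthonormal basis. Then
\[
\frac{\varepsilon^2}{\lambda^2}\ge\frac{(a_1n_1+a_2n_2)^2}{a_1a_2}
\ge\frac\lambda\Lambda|D^2w|^2+2\det D^2w .
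\]
The cofactor matrix $W$ of $D^2w$ is divergence free, and
$W:D^2w=2\det D^2w$. So for smooth $\zeta$ supported in the interior of $B_2$,
\[
2\int\zeta\det D^2w=\int w\,W:D^2\zeta .
\]
This holds for smooth $w$ by integrating by parts, and for $w\in C^2$ by
approximation. Take $\zeta=\eta^4$, where $\eta$ is a cutoff function equal to
$1$ on $B_1$. Since $|W|=|D^2w|$ and $|D^2\zeta|\le C\eta^2$, we find
\[
\int\eta^4|D^2w|^2\le C\int_{B_2\setminus B_1}|w|\,\eta^2|D^2w|
+C\varepsilon^2 .
\]
Young's inequality completes the proof.
\end{proof}

\subsection{A barrier}

\begin{lemma}\label{barrier}
There is a constant $m\ge1$ with the following property. Let
$0<\rho\le r\le\frac12$ and $\varepsilon\ge0$, and let
$q\in C^{2,1}(Q_{3r}(Y))$ satisfy $q\ge0$ and $q_t-a:D^2q+|Dq|\ge-\varepsilon$.
Then for every $(x_1,t_1)\in P_r(Y)$,
\[
\min_{B_\rho(x_1)}q(\cdot,t_1)\le C(r/\rho)^{2m}\bigl(q(Y)+\varepsilon r^2\bigr).
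\]
\end{lemma}

\begin{proof}
Translate $(x_1,t_1)$ to the origin, and write $Y=(y,s)$. Call the minimum
$\kappa$; we may assume $\kappa>0$. Put
\[
\sigma=t+\rho^2,\qquad z=1-|x|^2/\sigma,\qquad \psi=\sigma^{-m}z^2 .
\]
On $U=\{0\le t\le s,\ z\ge0\}$ we have $|x|^2\le\sigma\le2r^2\le1$, and so
$U\subset Q_{3r}(Y)$. Also on $U$,
\begin{align*}
\sigma^{m+1}(\psi_t-a:D^2\psi+|D\psi|)
&=-mz^2+2z(1-z)-\frac{8\,x\cdot ax}{\sigma}+4z\operatorname{tr}a+4z|x|\\
&\le-mz^2+(6+16\Lambda)z-8\lambda ,
\end{align*}
which is negative if we fix $m>(6+16\Lambda)^2/(32\lambda)$.

The function $f=q+\varepsilon t-\kappa\rho^{2m}\psi$ is nonnegative where $t=0$
or $z=0$. At a minimum point elsewhere in $U$ we would have $f_t\le0$, $Df=0$
and $D^2f\ge0$, contrary to the inequalities for $q$ and $\psi$. Hence
$f(Y)\ge0$. This proves the lemma, because $z\ge\frac12$ and $\sigma\le2r^2$
at $Y$.
\end{proof}

\section{Two space variables}

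We begin the proof of Theorem \ref{main} with a normalisation. Let $L\ge1$ be a
Lipschitz constant for $F$, and put
\[
M=1+\sup(|D^2u|+|Du|+|u_t|),\qquad
R_0=\tfrac12\min\{L^{-1},\,d(\Omega',\partial\Omega),\,\sqrt\tau\}.
\]
Given $Z_0\in\Omega'\times[\tau,T]$, replace $u$ by
$u(Z_0+(R_0x,R_0^2t))/(MR_0^2)$. Then $|D^2u|\le1$ and $|u_t|\le1$ on $Q_1$,
and for each pair $X,Y\in Q_1$ there is a matrix $a$ with
\begin{multline}\label{two}
\bigl|u_t(X)-u_t(Y)-a:(D^2u(X)-D^2u(Y))\bigr|\\
\le|Du(X)-Du(Y)|+|x-y|+|t-s|.
\end{multline}
Indeed, before rescaling, the mean value theorem bounds the left side by
\[
L|Du(X)-Du(Y)|+LM(|x-y|+|t-s|).
\]
(If $F$ is not $C^1$, mollify it and pass to a limit, using the compactness of
the set of matrices $a$.) We make no further use of $F$.

Applying \eqref{interp} to $u(\cdot,t)-u(\cdot,s)$ with $h=|t-s|^{1/2}$ gives
$|Du(x,t)-Du(x,s)|\le4h$ on $Q_{1/2}$. Thus $|Du(X)-Du(Y)|\le5d(X,Y)$ there,
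and
\begin{equation}\label{ell}
|a:(D^2u(X)-D^2u(Y))|\le|u_t(X)-u_t(Y)|+7d(X,Y),\qquad X,Y\in Q_{1/2}.
\end{equation}

\subsection{Regularity of the time derivative}

We show that for some $\beta\in(0,1)$,
\begin{equation}\label{ut}
|u_t(X)-u_t(Y)|\le Cd(X,Y)^\beta,\qquad X,Y\in Q_{1/4}.
\end{equation}
Fix $Z\in Q_{1/4}$ and $0<R\le\frac1{12}$, so that $Q_{3R}(Z)\subset Q_{1/2}$.
Put $\omega=R+\osc_{Q_{3R}(Z)}u_t$. Define $v$ on $Q_3$, and $v_h$ on
$B_3\times[-1,0]$ for $0<h\le1$, by
\[
v(x,t)=\frac{u_t(Z+(Rx,R^2t))-\min_{Q_{3R}(Z)}u_t}{\omega},\qquad
v_h(x,t)=\frac1{h^2}\int_{t-h^2}^tv(x,s)\,ds .
\]
These functions take values in $[0,1]$, and $v_h\to v$ uniformly as $h\to0$. Up
to an additive constant, $v_h(x,t)$ equals $(u(X)-u(Y))/(\omega R^2h^2)$, where
$X=Z+(Rx,R^2t)$ and $Y=X-(0,R^2h^2)$. So $v_h\in C^{2,1}$, and dividing
\eqref{two} and \eqref{ell} by $\omega h^2$ gives
\begin{equation}\label{vh}
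|\partial_tv_h-a:D^2v_h|\le|Dv_h|+R,\qquad |a:D^2v_h|\le7h^{-2}.
\end{equation}
For $(x,t)\in Q_1$, the second inequality and Lemma \ref{energy} bound the
function $\xi\mapsto v_h(x+h\xi,t)$ in $W^{2,2}(B_1)$, and hence in
$C^{1/2}(B_1)$:
\begin{equation}\label{mod}
|v_h(x+h\xi,t)-v_h(x,t)|\le C|\xi|^{1/2},\qquad|\xi|\le1 .
\end{equation}
All these bounds hold equally for $1-v$ and its averages.

\smallskip
\emph{Step 1: $v_h$ is almost constant before a contact point.}
Given a cylinder $Q=Q_r(X_0)\subset Q_1$, with $X_0=(x_0,t_0)$, put
\[
\phi=4r^{-2}\bigl(|x-x_0|^2+t_0-t\bigr),\qquad\mu(h)=\max_Q\,(v_h-\phi),
\]
and let $Y=(y,s)$ be a point where the maximum is attained. Put
$\theta=1/(4m)$. We claim that if $k\ge1$ and $6kh\le r$, then
$P_{kh}(Y)\subset Q$ and
\begin{equation}\label{flat}
|v_h-v_h(Y)|\le Ck^{2m+2}(h/r)^\theta\quad\text{on }P_{kh}(Y).
\end{equation}

Since $\phi(Y)\le v_h(Y)-v_h(X_0)\le1$, we have $Y\in Q_{r/2}(X_0)$, and so
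$Q_{3kh}(Y)\subset Q$. The function $q=\mu(h)+\phi-v_h$ is nonnegative on $Q$
and vanishes at $Y$. By \eqref{vh} it satisfies
$q_t-a:D^2q+|Dq|\ge-Cr^{-2}$. For $X=(x,t)\in P_{kh}(Y)$ and $0<\delta\le1$,
the estimate \eqref{mod} and Lemma \ref{barrier} give
\[
0\le q(X)\le C\delta^{1/2}+\min_{B_{\delta h}(x)}q(\cdot,t)
\le C\delta^{1/2}+C(k/\delta)^{2m}(kh/r)^2 .
\]
Choose $\delta^{2m}=h/r$. Then \eqref{flat} follows, because $v_h(Y)-v_h(X)$
differs from $q(X)$ by $|\phi(X)-\phi(Y)|\le Ckh/r$.

\smallskip
\emph{Step 2: $v_h$ controls $v$.}
Suppose $12h\le r$. The value $v_{2h}(Y)$ is the mean of $v_h$ over the four
points $(y,s-jh^2)$, $0\le j\le3$, all of which lie in $P_{2h}(Y)$. So
\eqref{flat} with $k=2$ gives
\[
\mu(2h)\ge v_{2h}(Y)-\phi(Y)\ge\mu(h)-C(h/r)^\theta .
\]
Summing this over the steps $h/2,h/4,\dots,2^{-j}h$, we obtain
\[
v_{2^{-j}h}(X_0)\le\mu(2^{-j}h)\le\mu(h)+C_1(h/r)^\theta
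\le\max_Qv_h+C_1(h/r)^\theta .
\]
Let $j\to\infty$, and argue in the same way with $1-v$. For every real number
$c$ and every $Q_r(X_0)\subset Q_1$ with $r\ge12h$, this gives
\begin{equation}\label{transfer}
|v(X_0)-c|\le\max_{Q_r(X_0)}|v_h-c|+C_1(h/r)^\theta .
\end{equation}

\smallskip
\emph{Step 3: the oscillation decreases.}
Fix $K\ge12$ with $C_1K^{-\theta}\le\frac18$. Apply Step 1 in
$Q=Q_{1/20}(0,-\frac1{32})$ with $k=3K$, and fix $h=h(\lambda,\Lambda)$ so small
that it yields
\[
|v_h-c|\le\tfrac18\quad\text{on }P_{3\rho}(Y)\subset Q,
\qquad\text{where }\rho=Kh\text{ and }c=v_h(Y).
\]
If $X$ lies in the disc $\Sigma=B_\rho(y)\times\{s-8\rho^2\}$, then
$Q_\rho(X)\subset P_{3\rho}(Y)$. Hence \eqref{transfer} gives
$|v-c|\le\frac14$ on $\Sigma$. Replacing $v$ by $1-v$ if necessary, we may
assume that $v\ge\frac14$ on $\Sigma$.

The centre of $\Sigma$ lies in $Q$, and $Q\subset P_{1/4}(Y')$ for every
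$Y'\in Q_{1/20}$. Apply Lemma \ref{barrier} to $v_{h'}$, with $r=\frac14$ and
$\varepsilon=R$, and let $h'\to0$. This gives $v(Y')+R\ge c_0$ for a constant
$c_0=c_0(\lambda,\Lambda)\in(0,1)$. So $\osc_{Q_{1/20}}v\le1-c_0+R$, and since
$\omega\le3$,
\[
\osc_{Q_{R/20}(Z)}u_t\le(1-c_0)\osc_{Q_{3R}(Z)}u_t+4R .
\]
Choose $\beta\in(0,1)$ with $60^{-\beta}>1-c_0$. Induction over the radii
$60^{-j}/4$ gives $\osc_{Q_r(Z)}u_t\le Cr^\beta$ for $r\le\frac14$. If
$d(X,Y)\le\frac14$, we obtain \eqref{ut} by taking for $Z$ the later of $X$ and
$Y$. Otherwise \eqref{ut} follows from $|u_t|\le1$.

\subsection{Space and time regularity of second space derivatives}

Define $h_0$ by $h_0^{1-\beta}=\frac1{16}$. Let $X,Y\in Q_{1/8}$ with
$d(X,Y)\le h\le h_0$, put $R=h^{1-\beta}\in[h,\frac1{16}]$, and consider
\[
w(\xi)=u(x+\xi,t)-u(y+\xi,s),\qquad\xi\in B_{2R}.
\]
By \eqref{ell} and \eqref{ut} we have $|a:D^2w|\le\varepsilon$, where
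$\varepsilon=Ch^\beta$. The bounds on $D^2u$ and $u_t$ give
$|w-w(0)|\le2hR+2h^2\le4hR$. Put
\[
E(r)=\int_{B_r}\bigl(|D^2w|^2+\varepsilon^2\bigr).
\]
Lemma \ref{energy} with $\ell=w(0)$ gives
$E(R)\le C(h^2+R^2\varepsilon^2)\le Ch^2$.

For $r\le R$, choose $\ell$ instead so that $w-\ell$ and $D(w-\ell)$ have mean
zero on $B_{2r}\setminus B_r$. The lemma and two applications of the Poincar\'e
inequality on this annulus give $E(r)\le C(E(2r)-E(r))$. Therefore
$E(r)\le4^{-\gamma}E(2r)$ for a constant $\gamma\in(0,1)$, and by iteration
\[
E(h)\le C(h/R)^{2\gamma}E(R)\le Ch^{2+2\alpha},\qquad\alpha=\beta\gamma .
\]
Let $A_h(X)$ be the mean of $D^2u(\cdot,t)$ over the square
$x+[-\frac h2,\frac h2]^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{avg}
|A_h(X)-A_h(Y)|\le h^{-1}E(h)^{1/2}\le Ch^\alpha .
\end{equation}

Now let $X\in Q_{1/16}$. Cutting a square into quarters shows that $A_{2h}(X)$
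is the mean of $A_h$ over four points of $Q_{1/8}$ within distance $h$ of $X$.
So \eqref{avg} gives $|A_{2h}(X)-A_h(X)|\le Ch^\alpha$ for all $h\le h_0$.
Summing over $h/2,h/4,\dots$, we get $|D^2u(X)-A_h(X)|\le Ch^\alpha$. Together
with \eqref{avg} for $h=d(X,Y)$, this proves
\begin{equation}\label{hess}
|D^2u(X)-D^2u(Y)|\le Cd(X,Y)^\alpha,\qquad X,Y\in Q_{1/16},
\end{equation}
when $d(X,Y)\le h_0$. For other pairs it follows from $|D^2u|\le1$.

\subsection{Time regularity of first space derivatives}

Let $(x,t)$ and $(x,s)$ be distinct points of $Q_{1/32}$. Put $h=|t-s|^{1/2}$
and
\[
w=u(\cdot,t)-u(\cdot,s)=\int_s^tu_t(\cdot,t')\,dt' .
\]
On $B_h(x)$ we have $\osc w\le Ch^{2+\beta}$ by \eqref{ut}, and
$|D^2w|\le Ch^\alpha$ by \eqref{hess}. Since $\alpha<\beta$, the inequality
\eqref{interp} gives
\begin{equation}\label{grad}
|Du(x,t)-Du(x,s)|\le C|t-s|^{(1+\alpha)/2}.
\end{equation}

Finally, given two points of $\Omega'\times[\tau,T]$, take for $Z_0$ the later
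one. If their distance is at most $R_0/32$, the estimates of Theorem \ref{main}
are \eqref{ut}, \eqref{hess} and \eqref{grad} in the original variables.
Otherwise they follow from the bounds on $Du$, $D^2u$ and $u_t$. This completes
the proof of Theorem \ref{main}.\qed

\section{Higher dimensions}

Section 3.1 depends on the dimension only through \eqref{mod}, apart from the
values of the constants, and any positive exponent would serve there. In $\R^n$
such an estimate follows from the second inequality in \eqref{vh} and the
elliptic Krylov--Safonov theorem. So in every dimension the elliptic theory is
enough to estimate $u_t$. Section 3.2, on the other hand, is special to the
plane. In particular, we do not reprove the companion result
\cite[Theorem 6]{A} on operators with convex level sets.

\end{document}
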